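# Seven limit cycles, four coexisting rhythms and isolas in a glycolysis model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the two-variable glycolysis model with allosteric phosphofructokinase and Hill-type product recycling. Numerical continuation has revealed three limit cycles in this model, two of them stable, and closed branches of cycles (isolas) under variation of the Hill exponent $n$. We prove that for every $n\ge2$ there is an open set of parameters with at least seven nested limit cycles, four of them stable. Five cycles, three of them stable, occur without any recycling, and also for every prescribed stoichiometric ratio and every $n\ge1$. We further prove that isolas occur arbitrarily close to any prescribed Hill exponent, and that an isola can carry one of three coexisting rhythms. The proofs compare the contraction during a product spike with the expansion during substrate recovery. They use no numerical computation.

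## I. Introduction

Activation of phosphofructokinase (PFK) by its own product is the classical explanation of glycolytic oscillations [1]. Models built on this feedback can be *birhythmic*, with two stable oscillations at the same parameter values. This was found for two enzymes in series [2], and then for one enzyme whose product is recycled into substrate [3].

For the recycling model, Biswas, Banerjee and Kurths [4] computed saddle-node curves of limit cycles meeting at a cusp. Wang, Gelens, Xu and Rong [5] used the Hill exponent as a continuation parameter. They found isolas and mapped six regimes, the richest of which has three limit cycles. These results are numerical, and three is the largest number of cycles that we know to have been reported for the model. Three stable rhythms have been seen in simulations of higher-dimensional networks [6].

Rigorous work on simplified glycolytic oscillators has mainly established uniqueness. The Selkov model has at most one cycle [7,8], and a reduced Goldbeter–Lefever model has a unique relaxation oscillation in a singular regime [9,10].

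Here we prove that the full model supports four stable rhythms and that three require no recycling. We also prove the existence of isolas, including isolas in a regime with three rhythms.

The method draws on two earlier ideas. In slow–fast systems, changes in the balance between attraction and repulsion produce multiple canard cycles [11]. In the Selkov model and other power-law systems, large cycles are governed by a connection at infinity [8,12,13]. We locate such a connection in a power-law limit of the model and show that the remaining terms reverse the balance repeatedly, at separate amplitudes.

Section II sets up the model and states two lemmas. Section III contains the theorems and their proofs, Section IV describes switching between rhythms, and Section V discusses the scope of the results. The appendices prove the lemmas and locate a generalized Hopf point.

## II. Model equations and mathematical framework

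The substrate $x$ and product $y$ obey [3–5]

$$
\begin{aligned}
\frac{dx}{dt}&=\nu-\sigma\Phi+\frac{\sigma_i y^n}{\kappa^n+y^n},\qquad
\frac{dy}{dt}=q\sigma\Phi-\frac{q\sigma_i y^n}{\kappa^n+y^n}-ky,\\
\Phi&=\frac{x(1+x)(1+y)^2}{L+(1+x)^2(1+y)^2}.
\end{aligned}\tag{1}
$$

Here $\nu$ is the inflow, $\sigma$ and $\sigma_i$ are the maximal PFK and recycling rates, $\kappa$ is the recycling threshold, $q$ is the stoichiometric ratio and $L$ is the allosteric constant. The removal rate $k>0$ is written $\kappa_s+d$ in [5].

### Rescaling

Put $y^*=q\nu/k$ and

$$
\delta=\frac1{1+y^*},\quad \mu=\frac\nu\sigma,\quad s=\frac{\sigma_i}\nu,\quad K=\frac\kappa{y^*},\quad \varepsilon=\frac1{\delta\sqrt{L\mu}},\quad \alpha=\frac k{\varepsilon\nu}.
$$

With $X=\varepsilon x$, $Y=y/y^*$ and time $\varepsilon\nu t$, system (1) becomes

$$
\dot X=1+h-G,\qquad \dot Y=\alpha(G-h-Y),\tag{2}
$$

where

$$
G=\frac{X(X+\varepsilon)P^2}{N},\quad N=1+\mu(X+\varepsilon)^2P^2,\quad P=\delta+(1-\delta)Y,\quad h=\frac{sY^n}{K^n+Y^n}.
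$$

Every choice of $\alpha,\varepsilon,\mu,K>0$, $s\ge0$ and $0<\delta<1$ arises from (1), with $q=\alpha\varepsilon(1-\delta)/\delta$. We call the limit $\varepsilon=\mu=\delta=s=0$, in which $G=X^2Y^2$, the *core*.

### Equilibrium and return map

The total amount $U=X+Y/\alpha$ satisfies

$$\dot U=1-Y.$$

We write $\dot Y=f(U,Y)$. Since $G$ increases with $X$, there is at most one equilibrium $(U,Y)=(U^*,1)$. In the core its Jacobian has trace $\alpha-2$ and determinant $2\alpha$, so it is a focus for $2\le\alpha\le4$.

For fixed $n$, call the parameters *admissible* if

$$2\le\alpha\le4,\qquad 0\le s\le S:=2^{26},\qquad 0\le\varepsilon,\mu,\delta,h(1)\le c_0.$$

The constant $c_0=c_0(n)$ is small. In particular, because $Yh'\le nh$, the equilibrium remains a focus. Positive constants $c,C$ depend only on $n$.

Orbits cross the ray $\Sigma=\{Y=1,\ U>U^*\}$ upward and the ray $\Sigma_0=\{Y=1,\ U<U^*\}$ downward. We label points of $\Sigma$ by their value $W$ of $U$.

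Suppose that $\delta>0$, $0<\mu(1+s)<1$ and the equilibrium is a focus. The positive quadrant is invariant, $\dot Y<0$ for $Y\ge1/\mu$, and $\dot X<0$ for all large $X$, uniformly in $Y$. Hence orbits are bounded. Since $U$ is monotone on each side of $Y=1$, every nonconstant orbit crosses the two rays alternately. The return map $\Pi:\Sigma\to\Sigma$ is therefore defined, increasing, analytic and bounded.

It follows that $\Pi(W)-W$ has isolated zeros and is negative for large $W$. A sign change from $+$ to $-$ is an asymptotically stable limit cycle, and a change from $-$ to $+$ is an unstable one.

### Half-orbits in the limit $\delta=0$

For the rest of this section the parameters are admissible and $\delta=0$. We set $G=0$ for $X<0$, so that backward orbits can be continued across the axis, which they cross transversally. Three facts will be used repeatedly.

**(F1)** Where $\dot Y=0$, we have $\ddot Y=\alpha G_X(1-Y)$. An excursion above $Y=1$ thus has a single maximum of $Y$, and an excursion below has a single minimum.

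**(F2)** An orbit segment that lies in a given compact subset of $\{Y>0\}$, on one side of $Y=1$, has uniformly bounded duration. Otherwise, allowing $K=0,\infty$ to make the parameter set compact, a limit of such segments would be a forward orbit on which $U$ is monotone. It would tend to the equilibrium. But nonconstant orbits near a focus cross $Y=1$ within a bounded time.

**(F3)** The region $E=\{U\ge0,\ 0<2Y(U+3)^2\le1\}$ is forward invariant. Indeed $G\le Y/2$ there, so $\dot Y/Y\le-1$, whereas $2\dot U/(U+3)\le2/3$. Backward orbits from $\Sigma$ therefore avoid $E$. For $U\le0$ we have $\dot Y/Y\le-2$, so they reach $\Sigma_0$ with $U\ge-2$.

Each $W\in\Sigma$ thus has a forward *upper half-orbit* and a backward *lower half-orbit*, both extending to $\Sigma_0$. Measure position on $\Sigma_0$ by

$$r=\int_U^{U^*}|f(u,1)|\,du,$$

and denote the two endpoints by $r_+(W)$ and $r_-(W)$. Both increase with $W$ and depend continuously on the parameters. Put

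$$D(W)=r_+(W)-r_-(W).$$

If $D(W)\ne0$, then $\Pi(W)-W$ has the sign of $D(W)$ when $\mu>0$ and $\delta>0$ is small.

Given a large reference value $\overline W$, define the *gaps* $g_\pm(W)=r_\pm(\overline W)-r_\pm(W)$. Then

$$D(W)=D(\overline W)+g_-(W)-g_+(W).\tag{3}$$

A *$W$-arc* is the part with $U\le W$ of a half-orbit through some $W'\ge W$. Let $\theta=1-1/N$. Since $G_Y=2G/(NY)$, the divergence with respect to the density $Y^{-2}$ is

$$\Delta=f_Y-\frac{2f}{Y}=-G_X+\alpha\Big(1+\frac{2h}Y-h'-\frac{2\theta G}Y\Big).\tag{4}$$

Put $I_+=-\int\Delta\,dt$ on upper arcs and $I_-=\int\Delta\,dt$ on lower arcs, integrating in forward time.

By Liouville's formula, transport along an arc to $\Sigma_0$ multiplies the weighted flux by $e^{-I_\pm}$. For large $W$ the flux density on $\Sigma$ is $f(W,1)\ge1$. The total flux $\int|1-Y|Y^{-2}dY$ of half-orbits through the line $U=W$ is at most $CW^2$, by (F3) and $Y\le4W$. Hence, whenever $\overline W\ge W+1$,

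$$e^{-\max I_\pm}\le g_\pm(W)\le CW^2e^{-\inf I_\pm}.\tag{5}$$

The maximum is over half-orbits through $[W,W+1]$, and the infimum is over $W$-arcs. Neither bound depends on $\overline W$.

### Contraction, expansion and the connection

**Lemma 1.** *Let $W\ge C$. On upper $W$-arcs,*

$$I_+\ge c\int_1^{W/32}\frac{\varepsilon Y\,dY}{1+\mu\varepsilon^2Y^2}-C\log W\qquad(\mu W\le1),\tag{6}$$

$$I_+\ge 8W-CK-C\log W\qquad(\mu W\le1,\ \varepsilon=0,\ s=S),\tag{7}$$

$$I_+\le C\min\{W\mu^{-1/2},\ \mu W+\log W+\mu^{-3/2}\}\qquad(\mu>0).\tag{8}$$

*In the core, the upper half-orbit through $W$ satisfies*

$$I_+\le2W+C\log W.\tag{9}$$

*On lower $W$-arcs, with $A=\int (h/Y)\,dt$,*

$$(\alpha-C\mu)W-CA-C\log W\le I_-\le\alpha W+8A+C\log W,\tag{10}$$

$$A\le C\big(\sqrt{h(1)}\,W^2+\log W\big).\tag{11}$$

*Moreover, $A\le CK^{-2}\log W$ if $n\ge2$, and $A\le CW/K$ if $n,K\ge1$. If $h\ge s/2$ and $Yh'\le h$ along the arc, then*

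$$I_-\ge sW^2/50+W-C\log W.\tag{12}$$

**Lemma 2.** *There are $\alpha_-\in(2,4)$, $W_1>0$ and $\gamma,\eta>0$ with the following property. If $\varepsilon,\mu,h(1/\eta)\le\eta$ and $\overline W\ge W_1+1$, then:*

1. *For $\alpha\in[\alpha_-,4]$ the equilibrium is unstable and $g_+(W_1)-g_-(W_1)\ge\gamma$.*
2. *$D(\overline W)<0$ at $\alpha=\alpha_-$, and $D(\overline W)>\gamma$ at $\alpha=4$.*

The proofs are in Appendices A and B.

## III. Global bifurcation structure and multirhythmic regimes

### A. Four coexisting rhythms

**Theorem 1.** *For every real $n\ge2$ there is a nonempty open set of positive parameters $(\nu,\sigma,\sigma_i,\kappa,q,L,k)$ for which (1) has at least seven nested limit cycles. Four of these are asymptotically stable and three are unstable.*

We will tune $\alpha$ so that $D(\overline W)=0$. By (3) and (5), the sign of $D$ at a smaller amplitude is then decided by which of $I_+$ and $I_-$ dominates. Table I summarizes the comparisons.

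**Table I.** Test amplitudes and leading-order bounds.

| Amplitude | Deciding effect | $I_+$ | $I_-$ | Sign of $D$ |
|---|---|---|---|---|
| $W_1$ | power-law core | about $2W$ at most | about $\alpha W$ | $-$ |
| $W_2$ | first-order kinetics at low substrate | $\gtrsim\varepsilon W^2$ | $\le5W$ | $+$ |
| $W_3=M\mu^{-1/2}$ | saturated recycling | $\lesssim M/\mu$ | $\gtrsim sM^2/\mu$ | $-$ |
| $W_4=1/\mu$ | recycling switches off | $\gtrsim\mu^{-1}\log(1/\mu)$ | $\lesssim1/\mu$ | $+$ |
| $W_5$ | saturated PFK | $\le W/2$ | $\ge W$ | $-$ |

*Proof.* Start with $\delta=0$ and fix $0<\varepsilon\le\eta$. We choose $W_2,s,M,\mu,W_5$ in this order. All estimates are uniform in $\alpha\in[\alpha_-,4]$ and in $\overline W$. Lemma 2 gives $g_-(W_1)<g_+(W_1)$.

**The amplitude $W_2$.** If $\mu\le W_2^{-2}$, then (6) gives $I_+\ge c\varepsilon W_2^2-C\log W_2$. If $\sqrt s\,W_2^2\le1$, then (10) and (11) give $I_-\le4W_2+C\log W_2$ on half-orbits through $[W_2,W_2+1]$. Choose $W_2>W_1$ large, and then $0<s\le\min(\eta,W_2^{-4})$. By (5),

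$$g_+(W_2)\le b:=e^{-6W_2}<e^{-5W_2}\le g_-(W_2),\qquad 2b<\gamma.\tag{13}$$

**The amplitude $W_3$.** Set

$$W_3=M\mu^{-1/2},\qquad V=6\sqrt n\,W_3,\qquad K^n=sV^{2-2n}.$$

Then $h=s\lambda/(s+\lambda)$ with $\lambda=Y(V^2Y)^{n-1}$. Since $n\ge2$, we have $Y+\lambda\ge V^2Y^2$, and so

$$h+Y\ge\tfrac12\min(s,V^2Y^2).$$

Let $Y_b=\sqrt s/(6W_3)$. For $U\le2W_3$ and $Y\le Y_b$,

$$G\le9W_3^2Y^2\le(h+Y)/2,$$

which gives $\dot Y/Y\le-1$. An orbit with $Y\le Y_b$ at some $U\le W_3$ therefore reaches $U=2W_3$ with $Y\le e^{-W_3}$. It then lies in $E$ and never returns to $\Sigma$. Thus $Y>Y_b$ on every lower $W_3$-arc.

For small $\mu$ we have $V^2Y_b\ge1$, so $\lambda\ge V^2Y_b^2=ns$ on these arcs. Consequently $h\ge s/2$ and $Yh'/h=ns/(s+\lambda)\le1$. By (5), (8) and (12),

$$g_-(W_3)\le e^{-sM^2/(50\mu)},\qquad g_+(W_3)\ge e^{-CM/\mu}.$$

Fix $M>50C/s$. Then $g_-(W_3)<g_+(W_3)$ for all small $\mu$.

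**The amplitude $W_4=1/\mu$.** The integral in (6) equals

$$\frac1{2\mu\varepsilon}\log\frac{1+\varepsilon^2/(1024\mu)}{1+\mu\varepsilon^2}.$$

Hence $g_+(W_4)\le\exp\{-c\mu^{-1}\log(1/\mu)\}$ for small $\mu$.

We claim that $A=O(1/\mu)$ on lower half-orbits through $[W_4,W_4+1]$, with a constant that may depend on $s$ and $M$. Follow such an orbit backward and divide it into three parts.

- For $U\ge W_4/2$ and $V^{-2}\le Y\le1$, we have $h+Y\le\min\{2,(sK^{-2}+V^2)Y^2\}$. Since $sK^{-2}+V^2=o(\mu^{-2})$, inequality (A1) of Appendix A gives $G\ge2(h+Y)$, and so $\dot Y/Y\ge1+h/Y$. The backward orbit thus reaches $Y=V^{-2}$ within time $2\log V<W_4/2$. This part contributes at most $2\log V$ to $A$.
- On the line $Y=V^{-2}$ with $U\ge6V$, (A1) gives $G\ge9Y/4>h+Y$. The backward orbit therefore stays below this line until $U=6V$. There $h\le Y$, so the contribution is $O(1/\mu)$.
- The remainder is a $6V$-arc. By (11) it contributes $O(V^2)=O(1/\mu)$.

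This proves the claim. By (5) and (10), $g_-(W_4)\ge e^{-O(1/\mu)}>g_+(W_4)$ for small $\mu$.

**The amplitude $W_5$.** Fix $\mu$ small enough for the preceding steps, for $W_2<W_3<W_4$, and for $C\mu<1/4$. By (8), (10) and $A\le CK^{-2}\log W$, we have $I_+\le W/2$ and $I_-\ge W$ for all large $W$. Thus $g_-(W_5)<g_+(W_5)$ for a large $W_5>W_4$.

**Counting the cycles.** Put $\overline W=W_6=W_5+1$. By Lemma 2, $D(W_6)$ has a largest zero $\alpha_0\in(\alpha_-,4)$ and is positive for $\alpha_0<\alpha\le4$. At $\alpha_0$, (3) shows that $D(W_j)$ has sign $(-1)^j$ for $1\le j\le5$. Increase $\alpha$ slightly. These signs persist, and now $D(W_6)>0$. Since the focus is unstable, $D(W_0)>0$ for some $W_0$ just above $U^*$.

Finally take $\delta>0$ small. At $W_0,\dots,W_6$ and at a sufficiently large $W_7$, the function $\Pi(W)-W$ has signs

$$+,\ -,\ +,\ -,\ +,\ -,\ +,\ -.$$

This gives four stable and three unstable cycles. The eight strict inequalities persist under small changes of all parameters. ∎

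### B. Three rhythms without recycling or at fixed stoichiometry

The preceding construction makes $q$ large. For three rhythms this restriction can be removed.

**Theorem 2.** *System (1) has at least five nested limit cycles, three of them asymptotically stable, on a nonempty open set of the remaining parameters in each of these cases:*

*(a) $\sigma_i=0$. The same then holds for any $n>0$ and sufficiently small $\sigma_i>0$.*

*(b) $q>0$ and $n\ge1$ are prescribed arbitrarily.*

Case (b) includes the value $q=1$ used in [4,5].

*Proof.* (a) Repeat the proof of Theorem 1 with $s=0$, omitting $W_3$ and $W_4$. The signs at $W_0,W_1,W_2,W_5,W_6,W_7$ alternate.

(b) Take $\varepsilon=\delta=0$ and $s=S$. Choose $K$ so large that $h(1/\eta)\le\eta$ and that (10), with $A\le CW/K$, gives $W\le I_-\le9W/2$ for large $W$ and small $\mu$. By (7), inequalities (13) hold for a large $W_2$ and all small $\mu$. Fix such a $\mu>0$ and choose $W_5$, $W_6$ and $\alpha$ as before.

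Now let $\delta>0$ be small and put $\varepsilon=q\delta/(\alpha(1-\delta))$. This realizes the prescribed $q$ and preserves the signs at $W_0,W_1,W_2,W_5,W_6$. Boundedness of $\Pi$ supplies the last sign change. ∎

### C. Isolas in the Hill exponent

Fix all parameters except $n$. An *isola* is a smooth closed curve that forms a connected component of $\{(W,n):W>U^*,\ \Pi(W)=W\}$. In particular, it does not end at a Hopf point.

**Theorem 3.**

*(a) There is $n_*\ge0$ such that, for every compact interval $\mathcal N\subset(n_*,\infty)$, some choice of the other parameters gives an isola extending over $\mathcal N$. For every $n\in\mathcal N$ there are three nested stable cycles, and the middle one lies on this isola.*

*(b) For every $n_0>0$ and every neighborhood of $n_0$, some choice of the other parameters gives an isola whose range of $n$ contains $n_0$ and lies in that neighborhood.*

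Both parts follow from one criterion. Write $H_n=Y^n/(K^n+Y^n)$.

**Lemma 3.** *Let $s=0$ and $\delta=\delta_0>0$. Suppose that $\Pi(W)-W$ has a strict local minimum equal to zero at $W_*$. Along this cycle put*

$$\omega(t)=\exp\Big(-\int_0^tf_Y\,dt'\Big),\qquad \mathcal M(n)=\oint\omega\,(Y-1)H_n\,dt.$$

*Suppose that $0<n_1<n_2\le n_3<n_4$ and*

$$\min_{[n_2,n_3]}\mathcal M>\max\{\mathcal M(n_1),\mathcal M(n_4)\}.\tag{14}$$

*Then there are $(s,\delta)$ arbitrarily close to $(0,\delta_0)$, with $s>0$, for which an isola lies near $W_*$ in the strip $n_1<n<n_4$. It contains a stable and an unstable cycle for each $n\in[n_2,n_3]$.*

*Proof.* We use the standard formula for the variation of a return map [14]. Adding a small term $f_1$ to $f$ changes $\Pi(W_*)$, to first order, by a fixed positive multiple of $\oint\omega(Y-1)f_1\,dt$. Here

$$\partial_\delta f=\alpha G_P(1-Y),\qquad G_P>0,\qquad \partial_sf=-\alpha H_n.$$

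Thus $\partial_\delta\Pi<0$. By the implicit function theorem, the nearby cycles form an analytic graph $\delta=\Lambda(W,n,s)$. At $s=0$, $\Lambda$ is independent of $n$ and has a strict local minimum at $W_*$. Also $\partial_s\Lambda(W_*,n,0)$ is a fixed negative multiple of $\mathcal M(n)$.

Take a thin rectangle $|W-W_*|\le\rho$, $n_1\le n\le n_4$, and then a small $s>0$. By (14), the maximum of $\Lambda$ on the segment $\{W_*\}\times[n_2,n_3]$ is smaller than its minimum on the boundary of the rectangle. By Sard's theorem we may choose a regular value $\delta$ between these two numbers.

The outer boundary of the component of $\{\Lambda<\delta\}$ containing the segment is then an isola. We have $\Pi(W)<W$ just inside it and $\Pi(W)>W$ just outside. A line of constant $n\in[n_2,n_3]$ therefore enters it at a stable cycle and leaves it at an unstable one. ∎

*Proof of Theorem 3.* (a) Return to the proof of Theorem 2(a), with $\delta=0$ and $\alpha$ just above $\alpha_0$. Increase $\alpha$ until $D(W_6)$ first equals $2b$. This happens because $2b<\gamma$. By (3), (13) and Lemma 2, throughout this interval

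$$D(W_1)<0,\qquad D(W_2)>0,\qquad D(W_6)>0.$$

At its start $D(W_5)<0$. At its end $D\ge b$ on all of $[W_2,W_6]$.

The corresponding signs of $\Pi(W)-W$ persist for small $\delta>0$. At some intermediate $\alpha$, the minimum of $\Pi(W)-W$ on $[W_2,W_6]$ is therefore zero. It is attained at an interior point $W_*$ and is locally strict by analyticity. There is also a stable cycle below $W_1$ and another above $W_6$, and such cycles survive small perturbations.

It remains to arrange (14). On the cycle through $W_*$ define

$$m(p)=\oint\omega\,(Y-1)Y^p\,dt.$$

Since $(Y-1)\log Y\ge0$, this function is strictly increasing, and it tends to $\pm\infty$ as $p\to\pm\infty$. Let $p_0$ be its zero and put $n_*=|p_0|$. Take $[n_2,n_3]=\mathcal N$ and $n_4=n_3+1$.

If $p_0\ge0$, let $K\to\infty$. Locally uniformly in $n>0$,

$$\mathcal M(n)=K^{-n}\big(m(n)+o(1)\big).$$

For large $K$ this gives $\min_{\mathcal N}\mathcal M>\max\{0,\mathcal M(n_4)\}$. With $K$ fixed, $\mathcal M(n)\to m(0)/2\le0$ as $n\to0$. So (14) holds for a small $n_1$.

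If $p_0<0$, let $K\to0$ and apply the same argument to

$$\mathcal M(n)-m(0)=K^n\big(-m(-n)+o(1)\big).$$

For fixed $K$ the left side tends to $-m(0)/2<0$ as $n\to0$. Lemma 3 now proves (a).

(b) Appendix C provides cycles of radius $R\to0$, with $s=0$ and $\delta>0$, at which $\Pi(W)-W$ has a strict local minimum. Their multiplier is one, so $\oint f_Y\,dt=0$ and hence $\omega=1+O(R)$. Also $\oint(Y-1)\,dt=0$. Thus $\oint\omega(Y-1)\,dt=O(R^2)$, while $v=\oint\omega(Y-1)^2dt$ has exact order $R^2$. Along a subsequence, for some real $B$,

$$\mathcal M(n)/v\longrightarrow H_n'(1)+BH_n(1).$$

With $H=H_n(1)$ and $\tau=n\log K$, the derivative of this limit with respect to $n$ is

$$H(1-H)\big[1-\tau\tanh(\tau/2)-B\log K\big].$$

At $n=n_0$, the bracket equals one for $K=1$ and tends to $-\infty$ as $|\log K|\to\infty$ with $B\log K\ge0$. Choose $K\neq1$ so that it vanishes. The bracket is strictly decreasing in $n$, so the limit has a strict maximum at $n_0$. For small $R$, Lemma 3 applies with $n_2=n_3=n_0$ and with $n_1,n_4$ in the given neighborhood. ∎

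## IV. Time-domain dynamics and switching between rhythms

The coordinate $W$ records the substrate concentration $x=(W-1/\alpha)/\varepsilon$ at the moment when the product rises through its steady-state value. In Theorem 1, $\Pi$ maps each of

$$[W_0,W_1],\qquad[W_2,W_3],\qquad[W_4,W_5],\qquad[W_6,W_7]$$

into its own interior. Because $\Pi$ is increasing, a trajectory started in one of these intervals converges to a periodic orbit through that interval. A substrate pulse given at this phase switches the rhythm permanently if it moves $W$ into another interval.

In Theorem 3(a), slow variation of $n$ cannot lead continuously from a Hopf point to the middle rhythm. That rhythm must be reached by a jump or by a choice of initial condition.

## V. Conclusion

The glycolysis model has at least seven limit cycles and four stable rhythms for suitable parameters at every Hill exponent $n\ge2$. This exceeds the three cycles and two rhythms found by continuation in [5]. The allosteric enzyme alone supports three rhythms, and in our construction cooperative recycling supplies the fourth. Isolas arise when the effect of recycling on a semistable cycle has an interior maximum as a function of $n$.

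The counts are lower bounds. The constructions use widely separated parameter scales and guarantee only very narrow parameter windows, so they do not show that four rhythms occur near the baseline values of [5] or under physiological conditions. We have also not estimated $n_*$. Finding the maximal number of cycles, and continuing these regimes toward moderate parameters, remain open problems.

## Appendix A: Proof of Lemma 1

Let $T$ be the duration of the arc and $U_0$ a large constant. Read $1/\mu$ as $\infty$ when $\mu=0$. Directly from the definition of $G$,

$$G\ge\tfrac14\min(X^2Y^2,1/\mu)\qquad(X\ge1),\tag{A1}$$

$$G_X=\frac{\varepsilon Y^2}N+\frac{2XY^2}{N^2}\le\min\Big(\frac{2G}X,\frac Y{\sqrt\mu}\Big)\qquad(X>0).\tag{A2}$$

On either type of arc, $Y$ is no larger at the end than at the start. Integrating $\dot Y/Y$ therefore gives

$$\int\frac GY\,dt\le\int\Big(1+\frac hY\Big)dt.\tag{A3}$$

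### 1. Upper arcs

Let $\beta(U)=\min(U,1/\mu)/16$. If $U\ge U_0$ and $1\le Y\le\beta(U)$, then $X\ge U/2$ and (A1) gives $G\ge2Y+S$. Hence $\dot Y\ge2Y$. By (F1), such points lie on the single rising part of the arc and occupy time at most $\log W$. If $U\ge U_0$ and $Y>\beta(U)$, then $\dot U\le-\beta(U)/2$. Together with (F2), (4) and (A3), this yields

$$T\le C(\log W+\mu W),\qquad I_+=\int G_X\,dt+O(T),\qquad\int Y\,dt\le W+T.\tag{A4}$$

*Proof of (6).* Suppose $\mu W\le1$. While $Y\le W/32$ and $U\ge W/2$, we have $\dot Y\ge2Y$ and $|dU/dY|\le1/2$. So the arc reaches height $W/32$, unless it starts above that height. In either case it contains a descent from $Y=W/32$ to $Y=1$.

On this descent $G\le Y+h$, and so $\theta X/(X+\varepsilon)=\mu G\le1/4$. Thus either $X\le\varepsilon$ or $N\le2$. In both cases $N\le4(1+\mu\varepsilon^2Y^2)$. Since $G_X\ge\varepsilon Y^2/N$ and $|\dot Y|\le CY$, (A4) gives (6).

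*Proof of (7).* Here $N\le2$ on the descent. Put $z=XY$. For $Y\ge\max(K,S)$ we have $h\ge S/2$ and $|\dot Y|\le8Y$, so

$$\dot z\ge Y(S/2-z^2)-8z.$$

The right side is at least $SY/8$ when $z\le\sqrt S/2$. Hence $z\ge\sqrt S/2$ once $Y$ has dropped by one, and this persists while $Y\ge\max(K,S)$. There $G_X\ge\sqrt S\,Y/4$, and

$$\int G_X\,dt\ge\frac{\sqrt S}{32}\Big(\frac W{32}-1-\max(K,S)\Big).$$

Since $\sqrt S=2^{13}$, (7) follows.

*Proof of (8).* The first bound follows from (A2) and (A4). For the second, note that $G<1/\mu$ and hence $Y<1/\mu$ on upper half-orbits. For $U\ge4/\mu$ this gives $X\ge2/\mu$ and $G_X\le1$. The part with $U\le4/\mu$ contributes at most $C\mu^{-3/2}$, by the first bound.

*Proof of (9).* In the core, $\dot X=0$ and $Y>1$ imply $\dot Y<0$ and $\ddot X>0$. So $X$ has a single interval of decrease, at the end of which $X\ge1/Y\ge1/(4W)$. On that interval $XY\ge1$, and

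$$G_X=\frac2X-\frac{2\dot X}X\le2Y-\frac{2\dot X}X.$$

Elsewhere $XY\le1$ and $G_X\le2Y$. Integration and (A4) give (9).

### 2. Lower arcs

Here $h\le h(1)\le1$. If $U\ge U_0$ and $Y\ge10/U$, then (A1) gives $G\ge4\ge2(h+Y)$, so $\dot Y\ge G\ge4$. The orbit then stays in this region and reaches $Y=1$ within time $1/4$. Call this part the final rise. Before it, $Y\le10/U$ whenever $U\ge U_0$. With (F2) and (F3), we obtain

$$T=W+O(\log W),\qquad\int Y\,dt=O(\log W).\tag{A5}$$

Before the final rise, $\theta\le C\mu$, and $G_X\le C/U$ for $U\ge U_0$. During the final rise, $G_X\le\dot Y$ and $G/Y\le\dot Y/Y$. Using (A3), we find

$$0\le\int\Big(G_X+\frac{2\alpha\theta G}Y\Big)dt\le C\mu(T+A)+C\log W.$$

With (4) and $0\le h'\le nh/Y$, this proves (10).

If $Yh'\le h$, the same estimate gives $I_-\ge W+A-C\log W$. If also $h\ge s/2$, then

$$A\ge\int_{U_0}^{W-1}\frac{sU}{20}\,dU\ge\frac{sW^2}{50}.$$

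This proves (12).

For (11), use $\min(h,G)\le\sqrt{hG}$ to obtain

$$\frac hY=\frac{\min(h,G)}Y+\frac{(h-G)_+}Y\le\sqrt{h(1)}\,(U+3)+\frac{(-\dot Y)_+}{\alpha Y}.$$

By (F1) and (F3), the last term has integral $O(\log W)$.

The other two bounds on $A$ follow from (A5), using $h\le sY^2/K^2$ for $n\ge2$ and $h\le sY/K$ for $n\ge1$. ∎

## Appendix B: Proof of Lemma 2

**The core at $\alpha=2$.** For $Y_0>1$, let $\hat r(Y_0)$ be the point where the orbit from $(X,Y)=(0,Y_0)$ meets $\Sigma_0$. Upper half-orbits cannot cross this orbit, so $r_+(W)\le\hat r(Y_0)$ for all $W$. This holds for all admissible parameters. In particular, the endpoints $r_+(W)$ stay away from $X=0$.

We claim that $r_+(\infty)<r_-(\infty)$. If not, all lower half-orbits lie in $X>0$ and their endpoints also stay away from $X=0$. For $B_0=e^{-2U}/(XY^2)$, direct differentiation gives

$$\operatorname{div}\big(B_0(\dot X,\dot Y)\big)=-B_0\,\frac{(1-XY)^2}X.$$

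Apply Green's theorem to the region bounded by the two half-orbits through $W$ and the segment of $\Sigma_0$ joining them. These regions increase with $W$, so for all large $W$

$$\int_{r_-(W)}^{r_+(W)}B_0\,dr\le-c.$$

Since $B_0$ is bounded on the segments, $r_+(\infty)<r_-(\infty)$. This contradiction proves the claim.

Next consider the segment $Y=Y_0$, $0\le X\le Y_0^{-1/2}$. Every sufficiently large upper half-orbit crosses it while descending. By (F1), orbits starting on it keep descending, so $X\le1\le Y$ until they reach $\Sigma_0$. With density $1/Y$, the divergence is $2XY(X-Y)\le0$, and the flux through the segment is at most $2Y_0^{-1/2}$. Hence

$$\hat r(Y_0)\le r_+(\infty)+2Y_0^{-1/2}.$$

We can therefore choose $Y_0$ and $W'$ with $\hat r(Y_0)<r_-(W')$. This inequality involves only two compact orbit segments. It persists for some $\alpha=\alpha_->2$ and all small $\eta$, and it gives $D(\overline W)<0$ for every $\overline W\ge W'$.

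**The core at $\alpha=4$.** For $Q=X^2Y$,

$$\dot Q/Q=2(1-QY)/X+4(Q-1),\qquad\dot Y/Y=4(Q-1).$$

On $Q=1/2$ the first expression equals $(2-Y)\sqrt{2Y}-2<0$. So $\{Q\le1/2\}$ is forward invariant.

After enlarging $W'$, the orbit through $W'$ descends through $Y=8$, where $Q\le1$. While $Y\ge4$ and $1/2\le Q\le1$, we have $\dot Q/Q\le-4$ and $\dot Y/Y\ge-2$. The orbit therefore enters $\{Q\le1/2\}$. After that $Y$ decays exponentially and $U$ grows at most linearly, so the orbit reaches the interior of $E$ without returning to $\Sigma$.

The same holds for small $\eta$. Hence $r_+(W')>r_-(W)$ for every $W$. If $W_1\ge W'$, it follows that $D(\overline W)>g_+(W_1)$.

**Choice of $W_1$.** For any large fixed $W_1$, take $\eta$ small. By (9) and continuity,

$$g_+(W_1)\ge r_+(W_1+1)-r_+(W_1)\ge W_1^{-C}e^{-2W_1}.$$

By (5), (10) and (11),

$$g_-(W_1)\le W_1^Ce^{-\alpha_-W_1}\qquad(\alpha_-\le\alpha\le4).$$

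Since $\alpha_->2$, we can fix $W_1\ge W'$ so that the first bound exceeds the second. Let $\gamma$ be their difference. Finally, the trace at the equilibrium is close to $\alpha-2\ge\alpha_--2>0$ for small $\eta$, so the equilibrium is unstable. ∎

## Appendix C: A generalized Hopf point without recycling

Take $s=0$, put $\tilde X=\varepsilon X$, $\tilde\mu=\mu\varepsilon^2$ and $\tilde\alpha=\alpha/\varepsilon$, and multiply time by $\varepsilon$. The resulting system is analytic in $\varepsilon^{-2}$ and $\delta$.

At $\varepsilon^{-2}=\delta=0$ we have $G=\tilde X\varphi(Y)$, where $\varphi=Y^2/(1+\tilde\mu Y^2)$. With $u=\tilde X+Y/\tilde\alpha$, division of the vector field by $\tilde\alpha\varphi$ gives the Liénard system

$$\dot Y=u-F(Y),\qquad\dot u=-\mathcal V'(Y).$$

In terms of $\ell=\log Y$,

$$F=(\tilde\alpha^{-1}+\tilde\mu)e^\ell+e^{-\ell},\qquad \tilde\alpha\mathcal V=\ell+e^{-\ell}-1+\tfrac{\tilde\mu}2(e^\ell-1)^2.$$

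Let $\bar\ell$ be the point on the other side of zero with the same value of $\mathcal V$, and expand $F(\ell)-F(\bar\ell)=\sum c_j\ell^j$. We use the following standard criterion [15]: if $c_1=c_3=\dots=c_{2j-1}=0$, then the $j$th Lyapunov coefficient is a negative multiple of $c_{2j+1}$.

Here $c_1=2(\tilde\alpha^{-1}+\tilde\mu-1)$. When $c_1=0$, the function $F=2\cosh\ell$ is even. The even part of $\tilde\alpha\mathcal V$ begins with $(1+\tilde\mu)\ell^2/2$, and its odd part is

$$\tfrac12\big(\tilde\mu-\tfrac13\big)\ell^3+\big(\tfrac{\tilde\mu}8-\tfrac1{120}\big)\ell^5+\cdots.$$

If this odd part begins with $a\ell^j$, then $\bar\ell=-\ell-2a\ell^{j-1}/(1+\tilde\mu)+\cdots$, and so $c_j=-4a/(1+\tilde\mu)$. Therefore

$$c_3=-\frac{2(\tilde\mu-1/3)}{1+\tilde\mu},\qquad c_5=-\frac1{10}\ \text{ at }\ \tilde\mu=\frac13.$$

Thus $(\tilde\alpha,\tilde\mu)=(3/2,1/3)$ is a generalized Hopf point with positive second Lyapunov coefficient, and $(\tilde\alpha,\tilde\mu)$ unfold it transversally. By the implicit function theorem it persists for large finite $\varepsilon$ and small $\delta>0$.

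By Bautin's theorem [16], the local family is equivalent to one with radial equation $\dot R=R(\beta_1+\beta_2R^2+R^4)$. It therefore contains arbitrarily small double cycles at which $\Pi(W)-W$ has a strict local minimum, as required in Theorem 3(b).
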